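\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\hf}{\tfrac12}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Conf}{{}_1F_1}
\newcommand{\F}[5]{\,{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{}{#3}{#4}\,;#5\right)}
\newcommand{\mb}[1]{\frac{1}{2\pi i}\int_{(#1)}}
\newcommand{\cf}{[u^{n_1}v^{n_2}]\,}
\numberwithin{equation}{section}

\begin{document}

\title[A product formula for Laguerre polynomials]
{A short proof of Groenevelt's product formula\\ for Laguerre polynomials}
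\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groenevelt wrote a product of two Laguerre polynomials as a discontinuous
integral containing a Laguerre function, a Jacobi function and a continuous
dual Hahn polynomial. We derive this formula from generating functions,
Barnes' integral, and one contour integral that reduces to a single residue.
Neither spectral theory nor the inversion of an index transform is needed.
The parabolic Clebsch-Gordan coefficients of $\su(1,1)$ are read off from the
result. The proof also supplies the discrete terms, and it corrects several
misprints and one endpoint case in the original statement.
\end{abstract}

\maketitle

\section{Introduction}
Writing a tensor product decomposition for $\su(1,1)$ in two different bases
produces an identity between special functions. For two positive discrete
series representations this gives the convolution formulas of Koelink and Van
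der Jeugt \cite{KJ1}. For a positive and a negative discrete series
representation the elliptic, hyperbolic and parabolic bases are treated in
\cite{GK}, \cite{GKR} and \cite{G}, respectively. The parabolic
Clebsch-Gordan coefficients are ${}_2F_1$-functions, as was found earlier by
Basu and Wolf \cite{BW}. The main result of Groenevelt's paper \cite{G} is the
corresponding product formula for Laguerre polynomials \cite[Thm.3.10]{G},
which is the explicit form of his Clebsch-Gordan theorem \cite[Thm.3.8]{G}.

The proof in \cite{G} starts from the spectral decomposition of a doubly
infinite Jacobi operator and from the tensor product decomposition of
\cite{GK}. The Casimir element is then computed as a differential operator in
two variables, and its eigenfunctions are normalized with the inversion
theorem for the Jacobi function transform. Equal arguments require a separate
calculation with ${}_3F_2$-series. The only other derivation known to us is
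indicated in \cite[Rem.3.2(iii)]{GKR}, where the dual form of the identity
arises as a limit of a bilinear sum for Meixner-Pollaczek polynomials.

The proof given here uses none of these results. Fix the difference $t$ of the
two arguments. The generating function of the product is then an exponential
in the remaining variable, so its Mellin transform is a gamma function times a
power. For $t=0$ this observation is already the product formula. For $t>0$ we
insert one auxiliary integral, whose integrand has the form $G(\nu)-G(\nu+1)$,
and change the order of integration. The Jacobi function then appears as
Barnes' integral. Stirling's formula is the only asymptotic result required.

We prove the formula for all parameters considered in \cite{G}, and we obtain
the discrete terms for the remaining ones. The statement in the arXiv version
of \cite{G}, whose numbering we follow, cannot be taken literally: it has some
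misprints, and a term is missing in one boundary case. We prove the corrected
statement, and list the changes in Remark \ref{rem:corr}.

The plan is as follows. In \S\ref{sec:Lag} we evaluate the auxiliary integral.
We also include a short proof, by a known method, that the Laguerre functions
form an orthonormal basis; the product formula does not depend on this. In
\S\ref{ssec:functions} we collect the classical formulas that we use, and
\S\ref{ssec:product} contains the proof of the product formula. The discrete
terms follow in \S\ref{ssec:discrete}, and the Clebsch-Gordan coefficients in
\S\ref{ssec:CG}.

\emph{Notations.}
We put $(a)_n=\Ga(a+n)/\Ga(a)$ for $n\in\Z$. A double sign inside a gamma
function or a Pochhammer symbol indicates a product, as in
$\Ga(z\pm\nu)=\Ga(z+\nu)\Ga(z-\nu)$. The integral $\int_{(\si)}$ runs upwards
along the line with real part $\si$, and $[u^mv^n]f$ is the coefficient of
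$u^mv^n$ in the Taylor series of $f$ at the origin. Stirling's formula is used
in the form
$|\Ga(\si+i\rho)|\sim\sqrt{2\pi}\,|\rho|^{\si-1/2}e^{-\pi|\rho|/2}$,
$|\rho|\to\infty$, uniformly for bounded $\si$. For $t>0$ the function
\begin{equation}\label{def:U}
U(a;b;t)=\frac{\Ga(1-b)}{\Ga(a-b+1)}\,\Conf(a;b;t)
+\frac{\Ga(b-1)}{\Ga(a)}\,t^{1-b}\,\Conf(a-b+1;2-b;t)
\end{equation}
extends to an entire function of $a$ and $b$, see \cite{Sl}. It is immediate
from \eqref{def:U} that $t^\nu U(c+\nu;1+2\nu;t)$ is even in $\nu$.

\section{Laguerre functions}\label{sec:Lag}
On the positive half-line the Laguerre functions are multiples of
$U(c+i\rho;1+2i\rho;t)$. In this section we integrate such functions first
over $\rho$ and then over the argument.

Fix $t>0$ and $c\in\R$, and define
\[
M_c(\nu)=\frac{t^\nu}{\Ga(2\nu)}\,\Conf(c+\nu;1+2\nu;t)
=2\nu\sum_{k=0}^\infty\frac{(c+\nu)_k\,t^{\nu+k}}{k!\,\Ga(1+2\nu+k)}.
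\]
This is an entire function of $\nu$ with $M_c(0)=0$, and \eqref{def:U} says
that
\begin{equation}\label{eq:fold}
\Ga(c+\nu)M_c(\nu)+\Ga(c-\nu)M_c(-\nu)
=\frac{\Ga(c\pm\nu)}{\Ga(\pm2\nu)}\,t^\nu U(c+\nu;1+2\nu;t).
\end{equation}
A comparison of the individual factors gives
\begin{equation}\label{eq:bound}
\left|\frac{(c+\nu)_k}{(1+2\nu)_k}\right|\le
\left|\frac{(c+\nu)_k}{(2\nu)_k}\right|\le(1+|c|)^k,
\qquad \Re\nu\ge0,\quad|\nu|\ge1,
\end{equation}
so $\Conf(c+\nu;1+2\nu;t)$ is bounded in this region.

\begin{lem}\label{lem:key}
For $\max\{0,-c\}<\si<\Re z$,
\[
\mb{\si}\Ga(z\pm\nu)\,\Ga(c+\nu)M_c(\nu)\,d\nu=\Ga(z+c)\,t^z.
\]
\end{lem}
\begin{proof}
Put
\[
G(\nu)=\Ga(z+\nu)\Ga(z+1-\nu)\sum_{k=0}^\infty
\frac{\Ga(c+\nu+k)}{k!\,\Ga(2\nu+k)}\,\frac{t^{\nu+k}}{z-\nu-k}.
\]
In the series for $G(\nu+1)$ replace $k$ by $k-1$. The identity
\[
(z-\nu)(2\nu+k)-k(z+\nu)=2\nu(z-\nu-k)
\]
then shows, term by term, that the integrand is $G(\nu)-G(\nu+1)$. By
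\eqref{eq:bound} and Stirling's formula, $G$ decays exponentially in the strip
$\si\le\Re\nu\le\si+1$, locally uniformly in $z$. By continuity we may assume
$\Re z-\si\notin\Z$. Then $G$ has exactly one pole $\nu=z-k$ in the strip, and
the integral is minus the residue there:
\[
\Ga(2z-k)\,k!\,\frac{\Ga(z+c)\,t^z}{k!\,\Ga(2z-k)}=\Ga(z+c)\,t^z.\qedhere
\]
\end{proof}

\begin{rem}
The value of this integral is known: for $c\ge0$ it is, by \eqref{eq:fold}, the
inversion formula of the index Whittaker transform \cite{Wi} applied to a power
of $t$. Splitting an index integral as in \eqref{eq:fold} is a standard
technique, see for instance \cite{Be}. Writing an integrand as a difference of
two translates is the classical device from the contour integral evaluation of
the Gaussian integral.
\end{rem}

Now let $\rho\ge0$, $\eps\in[0,1)$, $(\rho,\eps)\ne(0,\hf)$, and put
$\al_n=\hf+n+\eps+i\rho$ and $\be_n=\hf-n-\eps+i\rho$ for $n\in\Z$. The
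Laguerre functions of \cite{G} are
\[
\psi_n(x;\rho,\eps)=
\begin{cases}
(-1)^n|\Ga(\al_n)|\,U(\al_n;1+2i\rho;x),&x>0,\\
|\Ga(\be_n)|\,U(\overline{\be_n};1-2i\rho;-x),&x<0.
\end{cases}
\]
For $\rho>0$ their value at the origin is defined to be the vector
\[
\psi_n(0;\rho,\eps)=|\Ga(2i\rho)|\,(\overline{\omega_n},\omega_n)\in\C^2,
\qquad\omega_n=|\Ga(\be_n)|/\Ga(\be_n).
\]
The next result is \cite[Thm.2.9]{G}. The Fourier argument below comes from the
theory of the Kirillov model, see Bruggeman and Motohashi \cite{BM} and
\cite[\S27]{Mo}. Its hyperbolic counterpart, after Vilenkin and Klimyk, is
described in \cite[\S2]{GKR}.

\begin{thm}\label{thm:basis}
Let $\kappa=\pi^{-1}\sin\pi(\eps+\hf-i\rho)$. Then
$\{\psi_n(\cdot\,;\rho,\eps)\}_{n\in\Z}$ is an orthonormal basis of
$L^2(\R,|\kappa|^2e^{-|x|}dx)$.
\end{thm}
\begin{proof}
The substitution $y=\hf\tan\frac\theta2$ turns the trigonometric basis of
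$L^2(-\pi,\pi)$, up to a common unimodular factor, into
\[
f_n(y)=(2\pi)^{-1/2}(\hf-iy)^{-\al_n}(\hf+iy)^{-\be_n},\qquad n\in\Z.
\]
So the $f_n$ form an orthonormal basis of $L^2(\R)$. For $x>0$ and
$\Re\al,\Re\be>1$, the convolution theorem and Euler's integrals for $\Ga$ and
$U$ give
\[
\begin{split}
\frac1{2\pi}\int_\R\frac{e^{ixy}\,dy}{(\hf-iy)^{\al}(\hf+iy)^{\be}}
&=\frac{e^{-x/2}}{\Ga(\al)\Ga(\be)}\int_0^\infty e^{-u}u^{\al-1}(x+u)^{\be-1}du\\
&=\frac{e^{-x/2}x^{\al+\be-1}}{\Ga(\be)}\,U(\al;\al+\be;x).
\end{split}
\]
One integration by parts shows that the first member, as an improper integral,
is analytic for $\Re(\al+\be)>0$. Hence it equals the last member there. To
treat $x<0$, replace $y$ by $-y$, which interchanges $\al$ and $\be$. Since
$\Ga(\overline{\al_n})\Ga(\be_n)=(-1)^n/\kappa$, we arrive at
\[
\frac1{\sqrt{2\pi}}\int_\R f_n(y)e^{ixy}dy
=\frac{|\Ga(\al_n)|}{\Ga(\al_n)}\,e^{-|x|/2}\psi_n(x;\rho,\eps)\times
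\begin{cases}\kappa\,x^{2i\rho},&x>0,\\ |\kappa|,&x<0.\end{cases}
\]
Plancherel's theorem completes the proof.
\end{proof}

\section{The product formula and Clebsch-Gordan coefficients}

\subsection{Polynomials and Jacobi functions}\label{ssec:functions}
We use the generating function of the Laguerre polynomials \cite[\S1.11]{KS},
\begin{equation}\label{eq:Lag}
\sum_{n=0}^\infty L_n^{(\al)}(x)u^n=\frac{e^{-xu/(1-u)}}{(1-u)^{\al+1}},
\qquad
L_n^{(\al)}(x)=\frac1{n!}\sum_{j=0}^n\binom nj(\al+1+j)_{n-j}(-x)^j.
\end{equation}
The continuous dual Hahn polynomials are
\begin{equation}\label{def:s}
s_n(-\nu^2;a,b,c)=\sum_{j=0}^n(-1)^j\binom nj(a\pm\nu)_j\,
(a+b+j)_{n-j}(a+c+j)_{n-j}.
\end{equation}
They have the standard generating function \cite[\S1.3]{KS}
\begin{equation}\label{eq:sgen}
\sum_{n=0}^\infty\frac{s_n(-\nu^2;a,b,c)}{(b+c)_n\,n!}\,u^n
=(1-u)^{\nu-a}\F21{b+\nu,c+\nu}{b+c}{u}.
\end{equation}

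From here on $k_1,k_2>0$ and $n_1,n_2\in\Z_{\ge0}$, and we abbreviate
\begin{gather*}
a=k_1+k_2-\hf,\qquad b_1=k_1-k_2+\hf,\qquad b_2=k_2-k_1+\hf,\\
p=n_1-n_2,\qquad c_1=b_1+p,\qquad c_2=b_2-p.
\end{gather*}
Thus $a+b_i=2k_i$ and $b_1+b_2=1$. Define the polynomial $Q$ by
\[
Q(\nu)=\cf K(\nu),\qquad
K(\nu)=(1-u)^{-b_1-\nu}(1-v)^{-b_2-\nu}(1-uv)^{\nu-a}.
\]

\begin{lem}\label{lem:Q}
We have
\[
n_1!\,n_2!\,Q(\nu)=(b_1+\nu)_p\,s_{n_2}(-\nu^2;a,b_2,c_1)
=(b_2+\nu)_{-p}\,s_{n_1}(-\nu^2;a,b_1,c_2).
\]
This remains true if $a$ is replaced by any complex number, with $b_1,b_2$
fixed.
\end{lem}
\begin{proof}
Comparing coefficients in \eqref{eq:sgen} gives a polynomial identity in the
parameters. As $b_2+c_1+n_2=n_1+1$, it specializes to
\[
s_{n_2}(-\nu^2;a,b_2,c_1)=\sum_{l=0}^{n_2}\binom{n_2}{l}(n_1+1-l)_l\,
(a-\nu)_l\,(b_2+\nu)_{n_2-l}(c_1+\nu)_{n_2-l}.
\]
The terms with $l>n_1$ vanish. After multiplication by
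$(b_1+\nu)_p/(n_1!\,n_2!)$ the sum becomes
\[
\sum_{l=0}^{\min\{n_1,n_2\}}\frac{(a-\nu)_l}{l!}\,
\frac{(b_1+\nu)_{n_1-l}}{(n_1-l)!}\,\frac{(b_2+\nu)_{n_2-l}}{(n_2-l)!}=Q(\nu).
\]
The second expression follows by interchanging the indices $1$ and $2$.
\end{proof}

Finally, put
\[
\Phi_\nu(y)=\F21{a+\nu,a-\nu}{2k_1}{-y},\qquad y\ge0.
\]
In the notation of \cite{G}, $\Phi_{i\rho}$ is the Jacobi function
$\ph_{2\rho}^{(2k_1-1,2k_2-1)}$. For $y>0$ and $a\pm\nu\notin\Z_{\le0}$,
Barnes' integral \cite[Thm.2.4.1]{AAR} reads
\begin{equation}\label{eq:Barnes}
\frac{\Ga(a\pm\nu)}{\Ga(2k_1)}\,\Phi_\nu(y)
=\frac1{2\pi i}\int_{-i\infty}^{i\infty}
\frac{\Ga(z\pm\nu)\Ga(a-z)}{\Ga(b_1+z)}\,y^{z-a}\,dz.
\end{equation}
The path has the poles of $\Ga(z\pm\nu)$ on its left and those of $\Ga(a-z)$ on
its right. It can be taken to be the line $\Re z=\tau$ if $|\Re\nu|<\tau<a$.

\subsection{The product formula}\label{ssec:product}
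The hypothesis of the following theorem is the standing assumption of
\cite{G} that the tensor product has no discrete components. It is equivalent
to $a,b_1,b_2\ge0$.

\begin{thm}\label{thm:main}
Let $k_1+k_2\ge\hf$ and $|k_1-k_2|\le\hf$. For $0\le x_1<x_2$,
\begin{multline}\label{eq:plus}
L_{n_1}^{(2k_1-1)}(x_1)L_{n_2}^{(2k_2-1)}(x_2)
=\frac{e^{x_1}}{2\pi}\int_0^\infty d_+\,s_{n_2}(\rho^2;a,b_2,c_1)\\
\times\ph_{2\rho}^{(2k_1-1,2k_2-1)}\Big(\frac{x_1}{x_2-x_1}\Big)\,
U(c_1+i\rho;1+2i\rho;x_2-x_1)\,d\rho.
\end{multline}
For $0\le x_2<x_1$,
\begin{multline}\label{eq:minus}
L_{n_1}^{(2k_1-1)}(x_1)L_{n_2}^{(2k_2-1)}(x_2)
=\frac{e^{x_2}}{2\pi}\int_0^\infty d_-\,s_{n_1}(\rho^2;a,b_1,c_2)\\
\times\ph_{2\rho}^{(2k_2-1,2k_1-1)}\Big(\frac{x_2}{x_1-x_2}\Big)\,
U(c_2-i\rho;1-2i\rho;x_1-x_2)\,d\rho.
\end{multline}
For $x>0$,
\begin{multline}\label{eq:diag}
L_{n_1}^{(2k_1-1)}(x)L_{n_2}^{(2k_2-1)}(x)
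=\frac{e^{x}}{2\pi}\int_0^\infty s_{n_1}(\rho^2;a,b_1,c_2)
\big(d_0\,x^{-a-i\rho}+\overline{d_0}\,x^{-a+i\rho}\big)\,d\rho\\
+\delta\,e^x\,\frac{(2k_1)_{n_1}(2k_2)_{n_2}}{n_1!\,n_2!}.
\end{multline}
Here $\delta=0$ if $k_1+k_2>\hf$, $\delta=\hf$ if $k_1+k_2=\hf$, and
\begin{align*}
d_+&=\frac{(x_2-x_1)^{-a+i\rho}}{n_1!\,n_2!\,\Ga(2k_1)}
\left|\frac{\Ga(a+i\rho)\Ga(c_1+i\rho)}{\Ga(2i\rho)}\right|^2,\\
d_-&=\frac{(x_1-x_2)^{-a-i\rho}}{n_1!\,n_2!\,\Ga(2k_2)}
\left|\frac{\Ga(a+i\rho)\Ga(c_2+i\rho)}{\Ga(2i\rho)}\right|^2,\\
d_0&=\frac{\Ga(a+i\rho)\,(b_2-i\rho)_{n_2-n_1}}{n_1!\,n_2!}.
\end{align*}
\end{thm}

\begin{proof}
Since $t^\nu U(c+\nu;1+2\nu;t)$ is even in $\nu$, interchanging the indices $1$
and $2$ turns \eqref{eq:plus} into \eqref{eq:minus}. So we put $x=x_1$, fix
$t=x_2-x_1\ge0$, and write
\[
P(x)=e^{-x}L_{n_1}^{(2k_1-1)}(x)L_{n_2}^{(2k_2-1)}(x+t),\qquad
R(z)=\cf K(z)\,e^{-tv/(1-v)}.
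\]
Observe that $R$ is a polynomial.

\emph{Step 1: a Mellin integral for $P$.}
Let $q=(1-uv)/\big((1-u)(1-v)\big)$. Then $K(a)q^{z-a}=K(z)$, and
\eqref{eq:Lag} gives
\[
P(x)=\cf K(a)\,e^{-tv/(1-v)}e^{-qx}.
\]
In particular $P(0)=R(a)$. For $x>0$ and $\tau<a$ we substitute
$e^{-qx}=\mb{\tau}\Ga(a-z)(qx)^{z-a}dz$. This integral converges uniformly for
small $u$ and $v$, so
\begin{equation}\label{eq:one}
P(x)=\mb{\tau}\Ga(a-z)\,x^{z-a}R(z)\,dz.
\end{equation}
If $t=0$, then $R=Q$. For $a>0$ we take $\tau=0$, and Lemma \ref{lem:Q} turns
\eqref{eq:one} into \eqref{eq:diag}. For $a=0$ we take the imaginary axis,
indented to the left of the origin. The principal value is the integral term of
\eqref{eq:diag} divided by $e^x$, and the indentation contributes
$\hf R(a)=\hf P(0)$. This proves \eqref{eq:diag}. From now on $t>0$.

\emph{Step 2: an integral for $R$.}
The function $h(\nu)=\Ga(b_1+\nu)Q(\nu)M_{c_1}(\nu)$ is analytic for
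$\Re\nu\ge0$, because $b_1\ge0$ and $M_{c_1}(0)=0$. By \eqref{eq:bound} and
Stirling's formula, on vertical strips in this half-plane it is bounded by
$e^{\pi|\Im\nu|/2}$ times a polynomial in $|\Im\nu|$. We claim that
\begin{equation}\label{eq:two}
\Ga(b_1+z)\,t^zR(z)=\mb{0}\Ga(z\pm\nu)\,h(\nu)\,d\nu,\qquad\Re z>0.
\end{equation}
Both sides are analytic in $z$. So we may assume $\Re z>\max\{0,-c_1\}$ and
move the path to a line $\Re\nu=\si$ with $\max\{0,-c_1\}<\si<\Re z$.

Regard $a$ as a free parameter in \eqref{eq:two}, with $b_1,b_2,z$ fixed.
Passing from the value $a=z$ to an arbitrary $a$ multiplies both $K(z)$ and
$K(\nu)$ by $(1-uv)^{z-a}$. This replaces the two sides of \eqref{eq:two} by
the same finite linear combination of their values at the degrees
$(n_1-l,n_2-l)$, since $c_1$ does not depend on $l$. It therefore suffices to
prove \eqref{eq:two} for $a=z$. In that case Lemma \ref{lem:Q} and
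\eqref{def:s} give
\begin{multline*}
\Ga(z\pm\nu)h(\nu)=\frac{1}{n_1!\,n_2!}\sum_{j=0}^{n_2}(-1)^j\binom{n_2}{j}
(z+b_2+j)_{n_2-j}(z+c_1+j)_{n_2-j}\\
\times\Ga(z+j\pm\nu)\,\Ga(c_1+\nu)M_{c_1}(\nu).
\end{multline*}
We apply Lemma \ref{lem:key} to each term and use $c_1+n_2=b_1+n_1$. The right
hand side of \eqref{eq:two} becomes
\[
\frac{\Ga(z+b_1+n_1)\,t^z}{n_1!\,n_2!}
\sum_{j=0}^{n_2}\binom{n_2}{j}(z+b_2+j)_{n_2-j}(-t)^j
=\Ga(b_1+z)\,t^z\,\frac{(b_1+z)_{n_1}}{n_1!}\,L_{n_2}^{(z+b_2-1)}(t).
\]
By \eqref{eq:Lag} this is the left hand side, because
$K(z)=(1-u)^{-b_1-z}(1-v)^{-b_2-z}$ when $a=z$.

\emph{Step 3: combining the two integrals.}
Let $a>0$ and $x>0$. Take $0<\tau<a$ and substitute \eqref{eq:two} into
\eqref{eq:one}. With $m=\max\{|\Im z|,|\Im\nu|\}$, the factors
\[
\Ga(z\pm\nu),\qquad h(\nu),\qquad \Ga(a-z)/\Ga(b_1+z)
\]
are bounded by polynomials in $m$ times $e^{-\pi m}$, $e^{\pi m/2}$ and $1$,
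respectively. The double integral thus converges absolutely. Integrating first
over $z$ by means of \eqref{eq:Barnes}, we get
\begin{equation}\label{eq:three}
P(x)=\frac{t^{-a}}{\Ga(2k_1)}\,\mb{0}\Ga(a\pm\nu)\,\Phi_\nu(x/t)\,h(\nu)\,d\nu.
\end{equation}
This also holds for $x=0$, where it is \eqref{eq:two} with $z=a$. The factor
multiplying $h(\nu)$ is even in $\nu$, and by Lemma \ref{lem:Q} and
\eqref{eq:fold},
\begin{equation}\label{eq:even}
h(\nu)+h(-\nu)=\frac{s_{n_2}(-\nu^2;a,b_2,c_1)}{n_1!\,n_2!}\,
\frac{\Ga(c_1\pm\nu)}{\Ga(\pm2\nu)}\,t^\nu U(c_1+\nu;1+2\nu;t).
\end{equation}
Adding the contributions of $\nu=i\rho$ and $\nu=-i\rho$ in \eqref{eq:three}
gives \eqref{eq:plus}.

For $a=0$ we first move the paths in \eqref{eq:one} and \eqref{eq:Barnes} to
$\Re z=\hf$. Crossing the pole $z=a$ subtracts from each function its value at
the origin, so the same computation gives
\begin{equation}\label{eq:four}
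P(x)-P(0)=\frac{t^{-a}}{\Ga(2k_1)}\,
\mb{0}\Ga(a\pm\nu)\big(\Phi_\nu(x/t)-1\big)h(\nu)\,d\nu.
\end{equation}
This reduces \eqref{eq:plus} to its case $x=0$. To obtain that case, replace
$h$ by its even part in \eqref{eq:two} and let $z\downarrow0$. Dominated
convergence applies, because $|\Ga(z+i\rho)|\le|\Ga(z+1+i\rho)|/|\rho|$, while
$b_1=2k_1>0$ gives $h(0)=0$ and hence $h(i\rho)+h(-i\rho)=\mathcal O(\rho^2)$
as $\rho\to0$.
\end{proof}

\begin{rem}
The case $x_1=0$ of \eqref{eq:plus}, which is the case computed in Step 2, is
the inverse form of Koornwinder's result \cite{Koo} on the Whittaker transform
of Laguerre polynomials. That the product formula generalizes this result is
noted in \cite[Rem.3.11]{G}; the proof above shows that it also follows from
it. Generating functions are applied to the same tensor product, in the
elliptic case, in \cite[\S4]{GK}. A series counterpart of \eqref{eq:three},
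with terms corresponding to the poles $\nu=a,a+1,\ldots$, is the expansion of a
product of two ${}_1F_1$-functions in \cite[Cor.2.7]{KJ2}.
\end{rem}

\subsection{Discrete terms}\label{ssec:discrete}
Outside the range of Theorem \ref{thm:main} some poles cross the path of
integration. Note that $a>-\hf$, and that $a$ and $b_1$ cannot both be
negative.

\begin{prop}\label{prop:discrete}
Let $k_1,k_2>0$ be arbitrary. Then \eqref{eq:diag} holds, with $\delta=1$ if
$a<0$. Formula \eqref{eq:plus} holds after adding $e^{x_1}D$ to its right hand
side, where $D=0$ if $a,b_1\ge0$ and, with $t=x_2-x_1$ and $\nu_j=-b_1-j$,
\[
D=\begin{cases}
\displaystyle\frac{t^{-a}}{\Ga(2k_1)}\sum_{0\le j<-b_1}\frac{(-1)^j}{j!}\,
\Ga(a\pm\nu_j)\,\Phi_{\nu_j}(x_1/t)\,Q(\nu_j)M_{c_1}(\nu_j),&b_1<0,\\[4ex]
\displaystyle\frac{(2k_1)_{n_1}(2k_2)_{n_2}}{n_1!\,n_2!}\,
\frac{\Ga(c_1-a)}{\Ga(-2a)}\,U(c_1+a;1+2a;t),&a<0.
\end{cases}
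\]
The extension of \eqref{eq:minus} is found by interchanging the indices $1$
and $2$.
\end{prop}
\begin{proof}
Formula \eqref{eq:one} is valid for all $k_1,k_2>0$. For $a<0$, moving its path
to $\Re z=0$ adds $R(a)=P(0)$. This proves the first assertion.

The proof of \eqref{eq:plus} used only $a,b_1\ge0$. If $b_1<0$, Steps 2 and 3
apply with $-b_1<\si<\tau<a$ and with the line $\Re\nu=\si$ in place of
$\Re\nu=0$; now \eqref{eq:two} holds for $\Re z>\si$. The estimates of Step 3
are uniform for $0\le\Re\nu\le\si$, $|\Im\nu|\ge1$. So we can move the path in
\eqref{eq:three} back to $\Re\nu=0$, and the poles $\nu_j>0$ of $\Ga(b_1+\nu)$
contribute $D$.

If $a<0$, then $b_1>-a>0$, and \eqref{eq:two} and \eqref{eq:four} hold as
before. Continue \eqref{eq:two} analytically across the imaginary axis,
avoiding $z=0$, to the point $z=a$. The poles $\nu=z$ and $\nu=-z$ cross the
path, and we obtain
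\[
\Ga(2k_1)\,t^aP(0)=\mb{0}\Ga(a\pm\nu)h(\nu)\,d\nu+\Ga(2a)\big(h(a)+h(-a)\big).
\]
Insert this in \eqref{eq:four}. The last term yields $D$, by \eqref{eq:even}
and $s_{n_2}(-a^2;a,b_2,c_1)=(2k_2)_{n_2}(a+c_1)_{n_2}$.
\end{proof}

\subsection{Clebsch-Gordan coefficients}\label{ssec:CG}
We return to the hypothesis of Theorem \ref{thm:main} and translate the result
into the language of \cite[\S3]{G}. Representation theory is needed here only
to say what the Clebsch-Gordan coefficients are.

Let $\pi^\pm_k$ be the discrete series and $\pi^{\rho,\eps}$ the principal
series of $\su(1,1)$, with standard bases $\{e_n\}$. The parabolic basis
vectors are the generalized eigenvectors of the element $X=-H+B-C$ of \cite{G}.
In $\pi_k^\pm$ their coordinates are
$l_n^{(2k-1)}(x)=\sqrt{n!/(2k)_n}\,L_n^{(2k-1)}(x)$, and in $\pi^{\rho,\eps}$
they are $(-1)^n\psi_n(x;\rho,\eps)$.

Take $k_1\le k_2$, and choose $L\in\Z$ with $\eps=k_1-k_2+L\in[0,1)$. By
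\cite[Thm.2.2]{GK}, the representation $\pi^+_{k_1}\otimes\pi^-_{k_2}$ is
unitarily equivalent to the direct integral of the $\pi^{\rho,\eps}$ over
$\rho>0$. The vector $e_{n_1}\otimes e_{n_2}$ corresponds to
$\rho\mapsto E_{n_1,n_2}(\rho)\,e_{p-L}$, where
\begin{equation}\label{eq:E}
\begin{split}
E_{n_1,n_2}(\rho)&=N\,s_{n_2}(\rho^2;a,b_2,c_1)
\left|\frac{\Ga(a+i\rho)\Ga(b_2+i\rho)\Ga(c_1+i\rho)}{\Ga(2i\rho)}\right|\\
&=(-1)^pN\,s_{n_1}(\rho^2;a,b_1,c_2)
\left|\frac{\Ga(a+i\rho)\Ga(b_1+i\rho)\Ga(c_2+i\rho)}{\Ga(2i\rho)}\right|
\end{split}
\end{equation}
and $N=\big(2\pi\,n_1!\,n_2!\,\Ga(2k_1+n_1)\Ga(2k_2+n_2)\big)^{-1/2}$. In
\cite{GK} the first line is used for $p\ge0$ and the second for $p\le0$. They
agree for every $p$, by Lemma \ref{lem:Q} and
$(b_2+\nu)_{-p}(b_1-\nu)_p=(-1)^p$.

The parabolic Clebsch-Gordan coefficient is the function
$g(\rho)=g(\rho;x_1,x_2)$ for which
\begin{equation}\label{eq:CG}
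l_{n_1}^{(2k_1-1)}(x_1)\,l_{n_2}^{(2k_2-1)}(x_2)
=(-1)^{p-L}\int_0^\infty E_{n_1,n_2}(\rho)\;
g(\rho)\cdot\psi_{p-L}(x_2-x_1;\rho,\eps)\,d\rho
\end{equation}
for all $n_1,n_2$. This is the condition $\Upsilon=\Upsilon_g$ of \cite{G}. For
$x_1=x_2$ the function $g$ takes values in $\C^2$, and the dot is the bilinear
scalar product.

\begin{thm}\label{thm:CG}
Equation \eqref{eq:CG} holds with
\[
g(\rho)=\begin{cases}
C_+\,e^{x_1}\ph_{2\rho}^{(2k_1-1,2k_2-1)}\big(x_1/(x_2-x_1)\big),
&0\le x_1<x_2,\\[1ex]
C_-\,e^{x_2}\ph_{2\rho}^{(2k_2-1,2k_1-1)}\big(x_2/(x_1-x_2)\big),
&0\le x_2<x_1,\\[1ex]
e^{x_1}\big(\overline{C_0}\,x_1^{-a+i\rho},\,C_0\,x_1^{-a-i\rho}\big),
&x_1=x_2>0,\ a>0,
\end{cases}
\]
where
\begin{align*}
C_+&=(x_2-x_1)^{-a+i\rho}\sqrt{\frac{\Ga(2k_2)}{2\pi\,\Ga(2k_1)}}
\left|\frac{\Ga(a+i\rho)}{\Ga(b_2+i\rho)\Ga(2i\rho)}\right|,\\
C_-&=(-1)^L(x_1-x_2)^{-a-i\rho}\sqrt{\frac{\Ga(2k_1)}{2\pi\,\Ga(2k_2)}}
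\left|\frac{\Ga(a+i\rho)}{\Ga(b_1+i\rho)\Ga(2i\rho)}\right|,\\
C_0&=(-1)^L\sqrt{\frac{\Ga(2k_1)\Ga(2k_2)}{2\pi}}\,
\frac{\Ga(a+i\rho)}{|\Ga(a+i\rho)\Ga(b_1+i\rho)|\,\Ga(b_2-i\rho)}.
\end{align*}
For $x_1=x_2>0$ and $a=0$ the same $g$ applies, provided
$\hf e^{x_1}l_{n_1}^{(2k_1-1)}(0)\,l_{n_2}^{(2k_2-1)}(0)$ is added to the right
hand side of \eqref{eq:CG}.
\end{thm}
\begin{proof}
Multiply the formulas of Theorem \ref{thm:main} by
$n_1!\,n_2!\,N\sqrt{2\pi\Ga(2k_1)\Ga(2k_2)}$, which produces the left hand side
of \eqref{eq:CG}. We have $\al_{p-L}=c_1+i\rho$ and $\be_{p-L}=c_2+i\rho$. So
the integrand of \eqref{eq:plus} factors as stated by the first line of
\eqref{eq:E}, and that of \eqref{eq:minus} by the second line. For
\eqref{eq:diag} use the second line together with
\[
(b_2-i\rho)_{-p}=\frac{|\Ga(c_2+i\rho)|\,\omega_{p-L}}{\Ga(b_2-i\rho)}.\qedhere
\]
\end{proof}

\begin{rem}
With this $g$ the integrands in \eqref{eq:CG} decay exponentially, and among
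solutions with this property $g$ is unique almost everywhere. Indeed, for fixed
$p$ the $E_{n_1,n_2}$ are one positive function times polynomials in $\rho^2$
of every degree. An integrable, exponentially decaying function on
$(0,\infty)$ whose even moments vanish is zero, since its cosine transform is
analytic. So the difference $f$ of two solutions satisfies $f\cdot\psi_n=0$
almost everywhere, for all $n$. This forces $f=0$: for $x_1\ne x_2$ the zeros
of $\psi_n$ in $\rho$ are isolated, and for $x_1=x_2$ the vectors $\psi_0$ and
$\psi_1$ span $\C^2$.
\end{rem}

\begin{rem}\label{rem:corr}
Theorems \ref{thm:main} and \ref{thm:CG} differ from Theorems 3.10 and 3.8 in
the arXiv version of \cite{G} in the following points.

(i) There the exponent of $|x_1-x_2|$ in $d_\pm$ and $C_\pm$ has the opposite
sign. This goes back to the Laplace integral for $U(a;b;z)$ quoted in the
proof, whose prefactor $z^{a-c}$ should be $z^{c-a}$, as one sees from
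$U(a;b;z)\sim z^{-a}$ for $z\to\infty$.

(ii) The continuous dual Hahn polynomials of \eqref{eq:plus} and
\eqref{eq:minus} are interchanged there. To see which order is right, take
$a>0$, $n_1=1$, $n_2=0$ and $x_1=0$. The left hand side of \eqref{eq:plus} is
$2k_1$. With the other polynomial, Lemma \ref{lem:key} would give
$2k_1\big(a^2-b_1^2-(2k_1+1)x_2\big)$ on the right.

(iii) The factor $1/(2\pi)$ in \eqref{eq:diag} is printed as $1/\pi$, the
constant $C_0$ is correspondingly twice ours, and the term with $\delta$ is
absent. For $n_1=n_2=0$, formula \eqref{eq:diag} is just the Mellin integral
for $e^{-x}$, which confirms both the factor and the extra term.

(iv) In $C_-$ the factor $\Ga(k_1-k_2-\hf+i\rho)$ should read
$\Ga(k_1-k_2+\hf+i\rho)$. If the Hermitian scalar product on $\C^2$ is used in
\eqref{eq:CG}, as in \cite{G}, the vector $g$ has to be conjugated.
\end{rem}

\end{document}
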